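\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title[Relations among irregular Hodge numbers]{On the universal relations among irregular Hodge numbers and their orbifold mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

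\begin{document}

\begin{abstract}
By a theorem of Kotschick and Schreieder, the Hodge symmetries account for all universal linear relations and congruences among the Hodge numbers of smooth projective varieties. We determine all such relations and congruences for the irregular Hodge numbers of Landau--Ginzburg models, and for the Chen--Ruan Hodge numbers of projective orbifolds. Over $\Q$, the two answers are mirror to each other. Over $\Z$, both involve Stickelberger ideals, and their difference is measured by relative class numbers of cyclotomic fields. As applications, we classify the birationally invariant combinations of irregular Hodge numbers and compute the image of the irregular Hodge polynomial on the Grothendieck ring of varieties with exponentials.
\end{abstract}
\maketitle

\section{Introduction}
The Hodge diamond of a Fano orbifold $\cc X$ of dimension $n$ is expected to reappear, after a reflection, in a Landau--Ginzburg model $(U,f)$:
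$$
h^{\alpha,\beta}(U,f)=h_{\mathrm{CR}}^{\alpha,n-\beta}(\cc X).
$$
On the right are the Chen--Ruan Hodge numbers \cite{CR04}. On the left are the irregular Hodge numbers
$$
h^{\alpha,\beta}(U,f):=\dim\gr^\alpha_{F_{\mathrm{irr}}}\rH^{\alpha+\beta}_{\mathrm{dR}}(U,f),
\qquad \alpha,\beta\in\Q,\quad \alpha+\beta\in\Z,
$$
of the twisted de Rham cohomology \cite{Yu14,ESY17}. Katzarkov, Kontsevich and Pantev \cite{KKP17} conjectured this equality for Fano manifolds, and Harder and Lee \cite{HL24} proved an orbifold version for toric mirror pairs.

Two recent results make the left-hand side more accessible. Qin and Zhang \cite{QZ26} expressed it through limit mixed Hodge structures, and Qin \cite{Qin26} showed that it defines a motivic measure and does not change under crepant birational equivalences. This leads to the question of which values these invariants can take. Do they obey any relations besides the evident symmetries, and are these the relations obeyed by orbifolds?

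For smooth projective varieties, Kotschick and Schreieder \cite{KS13} proved that every integral diamond with the Hodge symmetries is an integer combination of Hodge diamonds. We show that the analogous statement fails on both sides of the mirror, and we find the exact obstruction on each side.

\subsection{Main result}\label{sec:main}
We work over $\mathbb C$. A \textit{Landau--Ginzburg model} of dimension $n$ is a smooth quasi-projective variety $U$ of pure dimension $n$ with a proper morphism $f\colon U\to\A^1$, possibly constant. These models have the same diamonds as the pairs with non-degenerate functions of \cite{Qin26}; see \cite[Ex.~2.5 and Prop.~4.4]{Qin26}. A \textit{projective orbifold} is a smooth proper Deligne--Mumford stack of pure dimension with projective coarse space. Its \textit{mirror diamond} is $(h_{\mathrm{CR}}^{\alpha,n-\beta})_{\alpha,\beta}$, where $n$ is its dimension.

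A \textit{formal diamond} of dimension $n$ is a finitely supported family of integers $h^{\alpha,\beta}$, indexed by $\alpha,\beta\in\Q\cap[0,n]$ with $\alpha+\beta\in\Z$, such that
\begin{itemize}
\item[(S)] $h^{\alpha,\beta}=h^{\beta,\alpha}=h^{n-\alpha,n-\beta}$;
\item[(G)] for each $k$, the sum $\sum_{\alpha\equiv x}h^{\alpha,k-\alpha}$ depends only on the order of $x\in\Q/\Z$.
\end{itemize}
Let $\cc D_n$ be the group of formal diamonds. Let $\cc L_n$ be the group generated by the diamonds of $n$-dimensional Landau--Ginzburg models, and $\cc M_n$ the group generated by the mirror diamonds of $n$-dimensional projective orbifolds.

For $N\geq2$, let $X_N$ be the set of elements of order $N$ in $\Q/\Z$. We write $\fr{y}\in[0,1)$ for the fractional part of $y$, and define
\begin{align*}
A_N&:=\{m\colon X_N\to\Z\mid m(x)+m(-x)\text{ is independent of }x\},\\
S_N&:=\{m\colon X_N\to\Z\mid m\text{ is an integer combination of the functions }x\mapsto\fr{cx},\ c\in\Z\}.
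\end{align*}
The subgroup $S_N\subset A_N$ is the Stickelberger ideal of $\Q(\zeta_N)$. The quotient $C_N:=A_N/S_N$ is finite, and its order is the relative class number of $\Q(\zeta_N)$ times an explicit power of $2$; see Remark~\ref{rmk:sinnott}. Put $C:=\bigoplus_NC_N$. For a formal diamond $h$, the function
$$
m_k(x):=\sum_{\alpha\equiv x}\lfloor\alpha\rfloor\,h^{\alpha,k-\alpha}
$$
restricts to an element of $A_N$ for every $N$. We denote its class by $\sigma_k(h)\in C$.

\begin{thm}\label{thm:main}
The groups $\cc L_n$ and $\cc M_n$ are contained in $\cc D_n$. A formal diamond $h$ of dimension $n$
\begin{enumerate}
\item belongs to $\cc L_n$ if and only if $\sum_k(-1)^k\sigma_k(h)=0$;
\item belongs to $\cc M_n$ if and only if $\sigma_k(h)=0$ for every $k$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:mirror}
We have $\cc M_n\subset\cc L_n\subset\cc D_n$, and the three groups have the same $\Q$-span. For $n\geq2$,
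$$
\cc D_n/\cc L_n\cong C,\qquad \cc L_n/\cc M_n\cong C^{\oplus(n-2)}.
$$
\end{cor}

Thus every projective orbifold is numerically mirror to an integer combination of Landau--Ginzburg models. The converse holds for $n\leq2$ and fails for every $n\geq3$. The congruences can also be written down explicitly.

\begin{cor}\label{cor:class-number}
Let $K$ be an imaginary quadratic field of discriminant $-N<-4$, with quadratic character $\chi$. For every Landau--Ginzburg model,
$$
\sum_{\alpha\text{ of denominator }N}\ \sum_\beta(-1)^{\alpha+\beta}\chi(N\alpha)\,\alpha\,h^{\alpha,\beta}(U,f)
$$
is an integer divisible by the class number of $K$.
\end{cor}

Section~\ref{sec:applications} contains two further applications. The first shows that the numbers $h^{\alpha,\beta}$ with $\alpha<1$ give all birationally invariant linear combinations. So the crepancy hypothesis in \cite[Thm.~1.1]{Qin26} cannot be dropped for any other combination. The second determines the image of the motivic measure constructed there.

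The necessity of the condition in Theorem~\ref{thm:main}(1) is close to known results. It is the Hodge-theoretic counterpart of the description of determinants of cohomology by Jacobi sums and gamma values, due to Saito--Terasoma \cite{ST97} and Fres\'an \cite{Fre17}. Ewing \cite{Ewi79} studied equivariant signatures for actions of odd prime order, and found the relative class number as an index in the case of Riemann surfaces. The main work in this article is the proof that the conditions in Theorem~\ref{thm:main} are sufficient.

\begin{rmk}
As in \cite{KS13}, our results concern integer combinations of diamonds. We do not determine the inequalities among irregular Hodge numbers, nor which diamonds come from a single model.
\end{rmk}

\subsection{Outline of the proof}
Both parts of Theorem~\ref{thm:main} rest on the following arithmetic statement.

\begin{thm}\label{thm:products}
Let $N\geq3$. Every even function $X_N\to\Z$ is a sum of products of two odd elements of $S_N$.
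\end{thm}

Although $S_N$ may have very large index in $A_N$, no obstruction survives the passage to products. This is why the first moments $m_k$ are constrained and the higher moments are not. The argument has three steps.
\medskip

\noindent\textit{Step 1.}
We prove that the conditions are necessary. For Landau--Ginzburg models, we reduce to a Riemann--Roch computation on cyclic covers. For orbifolds, we use the Galois action on twisted sectors.
\medskip

\noindent\textit{Step 2.}
We prove Theorem~\ref{thm:products}. The periods of the logarithms of Siegel functions turn out to be sums of products of elements of $S_N$. If the theorem failed modulo a prime $\ell$, some product of Siegel functions would have an unexpected $\ell$-th root on a congruence subgroup. An argument of Kubert and Lang \cite[Ch.~4]{KL81} excludes this.
\medskip

\noindent\textit{Step 3.}
We construct enough examples. The Landau--Ginzburg models are isotrivial families, built from quotients of Fermat curves and from surfaces with prescribed complex multiplication on $\rH^1$. The orbifolds are products of weighted projective stacks with smooth varieties.

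\subsection{Organization}
Section~\ref{sec:formal} describes formal diamonds algebraically. Section~\ref{sec:recollections} recalls the results we use from Hodge theory and from the theory of modular functions, and carries out Step~1. Section~\ref{sec:proof} contains Steps~2 and~3 and the applications.

\section{Formal diamonds}\label{sec:formal}
We represent the elements of $X_N$ by numbers in $(0,1)$, so that $-x$ is represented by $1-x$. We write $\ee(y):=\exp(2\pi\mathrm{i}y)$.

\subsection{Stickelberger functions}
The group $S_N$ is stable under $x\mapsto-x$ and contains $1=\fr{x}+\fr{-x}$. For $c\not\equiv0,1\pmod N$, it also contains
$$
\varepsilon_c(x):=\fr{cx}+\fr{(1-c)x}-x.
$$
This function equals $1$ if $\fr{cx}>x$ and $0$ otherwise, and $\varepsilon_c(-x)=1-\varepsilon_c(x)$. For $N\geq3$, the function $\varepsilon:=\varepsilon_{-1}$ is the indicator function of
$$
X_N^+:=\{x\in X_N\mid x<1/2\}.
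$$

\begin{lem}\label{lem:generators}
\begin{enumerate}
\item The group $S_N$ is generated by $1$ and the functions $\varepsilon_c$.
\item If an integer combination of $1/2$ and the functions $\fr{cx}$ is integer-valued on $X_N$, then it lies in $S_N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Modulo $1$ and the $\varepsilon_c$, we have $\fr{cx}\equiv x+\fr{(c-1)x}$ for $2\leq c\leq N-1$. Hence $\fr{cx}\equiv cx$ for $1\leq c\leq N-1$, and $Nx\equiv x+\fr{-x}\equiv0$. Every element of $S_N$ is therefore congruent to $rx$ for some $0\leq r<N$. Integrality at $x=1/N$ gives $r=0$.

(2) If $N$ is even, then $1/2=\fr{Nx/2}$ on $X_N$. If $N$ is odd, the values $\fr{cx}$ have odd denominators, so the coefficient of $1/2$ is even.
\end{proof}

\begin{rmk}\label{rmk:sinnott}
Let $N\geq3$. Since $\varepsilon(x)+\varepsilon(-x)=1$, the group $C_N$ is the quotient of the group of odd functions by the odd part of $S_N$. Suppose that $N\not\equiv2\pmod4$ has $g$ distinct prime factors, and let $h_N^-$ be the relative class number of $\Q(\zeta_N)$. By Iwasawa \cite{Iwa62} and Sinnott \cite{Sin78},
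$$
|C_N|=h_N^-\quad(g=1),\qquad |C_N|=2^{2^{g-2}-1}h_N^-\quad(g\geq2).
$$
If $N=2N'$ with $N'$ odd, then $x\mapsto2x$ identifies $C_N$ with $C_{N'}$. This follows from Lemma~\ref{lem:generators}(2) and the identity $\fr{y}+\fr{y+1/2}=\fr{2y}+1/2$. Finally, $C_2=0$. The first non-trivial group is $C_{23}\cong\Z/3$.
\end{rmk}

\subsection{Polynomial descriptions}\label{sec:polynomials}
The \textit{level $N$ part} of a formal diamond consists of the entries for which $\alpha$ has denominator $N$. Conditions (S) and (G) apply to each level separately. At level $1$ we use the following theorem.

\begin{thm}[\cite{KS13}]\label{thm:KS}
Every family of integers $(h^{p,q})_{0\leq p,q\leq n}$ with $h^{p,q}=h^{q,p}=h^{n-p,n-q}$ is an integer combination of Hodge diamonds of smooth projective varieties of dimension $n$.
\end{thm}

Now fix $N\geq2$. Let $\cc B=\bigoplus_d\cc B_d$ be the graded ring of maps $B\colon X_N\to\Z[a,b]$ such that
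$$
B_{-x}(a,b)=B_x(b,a),\qquad B_x(a,a)\text{ is independent of }x.
$$
The product is pointwise. For $B\in\cc B_d$, the function $\partial B(x):=\frac{\partial B_x}{\partial a}(1,1)$ belongs to $A_N$. By the Leibniz rule, the groups
$$
\cc B_d^S:=\{B\in\cc B_d\mid\partial B\in S_N\}
$$
form a subring $\cc B^S$. The group $\cc B_1$ consists of the elements $m(x)a+m(-x)b$ with $m\in A_N$.

For $N\geq3$, put $w:=\varepsilon a+(1-\varepsilon)b\in\cc B_1^S$. Since $w_x(1,1)=1$, multiplication by $w$ preserves the class of $\partial B$ in $C_N$. Hence, for $d\geq1$,
\begin{equation}\label{eq:quotient}
\cc B_d=\cc B_d^S+w^{d-1}\cc B_1,\qquad \partial\colon\cc B_d/\cc B_d^S\xrightarrow{\ \sim\ }C_N.
\end{equation}

We describe the level $N$ part of a formal diamond $h$ of dimension $n$ in two ways. First, it is equivalent to the collection of elements
\begin{equation}\label{eq:by-degree}
\sum_ph^{p+x,k-p-x}a^pb^{k-1-p}\in\cc B_{k-1},\qquad 1\leq k\leq n,
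\end{equation}
which can be prescribed arbitrarily. Applying $\partial$ to \eqref{eq:by-degree} gives $m_k$. The symmetry $h^{\alpha,\beta}=h^{n-\beta,n-\alpha}$ shows that $m_{2n-k}-m_k$ is constant on $X_N$. Therefore
\begin{equation}\label{eq:sigma}
\sigma_k=\sigma_{2n-k},\qquad \sigma_0=\sigma_1=0.
\end{equation}

For the second description, set
$$
a=uz,\qquad b=vz,\qquad \eta=(1-u)(1-v)z
$$
in $\Z[u,v,z]$. These elements are algebraically independent, and $a+b+\eta=(1+uv)z$. Palindromic polynomials in $uv$ are generated by $uv$ and $1+uv$. It follows that a polynomial $z^d\sum_{0\leq p,q\leq d}e^{p,q}u^pv^q$ belongs to $\Z[a,b,\eta]$ if and only if $e^{p,q}=e^{d-q,d-p}$. Thus
\begin{equation}\label{eq:total}
H_x:=z^{n-1}\sum_{p,q}(-1)^{p+q}h^{p+x,q+1-x}u^pv^q
\end{equation}
identifies level $N$ parts with elements of degree $n-1$ in $\cc B[\eta]$. Condition (G) corresponds to setting $u=v$.

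Write $H=\sum_jB^{(j)}\eta^j$ with $B^{(j)}\in\cc B$. Since $\eta$ vanishes at $v=1$, we have $\partial B^{(0)}=\sum_k(-1)^{k-1}m_k$. So the level $N$ component of $\sum_k(-1)^k\sigma_k(h)$ vanishes if and only if $H$ belongs to the graded ring
$$
\cc A:=\cc B^S\oplus\eta\,\cc B[\eta].
$$

\begin{exe}
Take $n=2$ and $N=23$. For a set $J$ of integers, put $h^{\alpha,2-\alpha}=h^{2-\alpha,\alpha}=1$ when $23\alpha\in J$, and let all other entries be zero. Both $J=\{1,\dots,11\}$ and $J=\{2,\dots,11,22\}$ give formal diamonds. In the first case $m_2=1-\varepsilon$, so the diamond lies in $\cc L_2$ by Theorem~\ref{thm:main}. Passing to the second case changes the sum in Corollary~\ref{cor:class-number} by $2$. As $\Q(\sqrt{-23})$ has class number $3$, the second diamond does not lie in $\cc L_2$.
\end{exe}

\section{Recollections and necessary conditions}\label{sec:recollections}

\subsection{Varieties with an automorphism}
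Let $g$ be an automorphism of finite order of a quasi-projective variety $V$. We write $\rH_c^i(V)_x$ for the eigenspace of $g^*$ with eigenvalue $\ee(x)$, and put
$$
P_x(V;t):=\sum_{i,p}(-1)^i\dim\gr_F^p\rH^i_c(V)_x\,t^p.
$$
Call a family $(P_x)_{x\in X_N}$ in $\Z[t^{\pm1}]$ \textit{admissible} if $P_x(1)$ is independent of $x$ and the function $x\mapsto P_x'(1)$ lies in $S_N$. Admissible families form a $\Z[t^{\pm1}]$-module, which is stable under $t\mapsto t^{-1}$ and under $x\mapsto-x$.

\begin{lem}\label{lem:RR}
The family $(P_x(V;t))_{x\in X_N}$ is admissible for every $N\geq2$.
\end{lem}
\begin{proof}
By additivity, we may assume that $V$ is smooth of dimension $d$ and that the group generated by $g$ acts freely, with connected quotient. We may also assume that $N$ divides the order of $g$, since otherwise the family is zero.

Write the quotient as $Y\setminus D$, with $Y$ smooth projective and $D=\sum D_i$ a simple normal crossing divisor. The cover defines a rank one local system for each $x\in\frac1N\Z/\Z$. Its canonical extension $\cc E_x$ has residue $\fr{c_ix}$ along $D_i$, for integers $c_i$ independent of $x$. By the Hodge theory of cyclic covers \cite[\S3]{EV92},
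$$
\gr^p_F\rH^{p+q}(V)_x\cong\rH^q(Y,\Omega^p_Y(\log D)\otimes\cc E_x),
\qquad c_1(\cc E_x)=-\sum_i\fr{c_ix}D_i,
$$
where the second equality holds in rational cohomology. By Poincar\'e duality, it suffices to prove the admissibility of
$$
Q_x(t):=\sum_p(-t)^p\chi(\Omega_Y^p(\log D)\otimes\cc E_x)
=\int_Y\prod_{j=1}^d(1-te^{y_j})\,\mathrm{ch}(\cc E_x)\,\mathrm{td}(Y),
$$
where the $y_j$ are the Chern roots of $\Omega^1_Y(\log D)$.

At $t=1$ the product has cohomological degree $2d$, so $Q_x(1)=Q_0(1)$. The derivative of the product at $t=1$ has lowest term $(-1)^dc_{d-1}(\Omega^1_Y(\log D))$. Hence
$$
Q_x'(1)-Q_0'(1)=(-1)^{d-1}\sum_i\bigl(c_{d-1}(\Omega^1_Y(\log D))\cdot D_i\bigr)\fr{c_ix}.
$$
The left-hand side is an integer, so this function belongs to $S_N$.
\end{proof}

Suppose that $V$ is smooth and projective of pure dimension $d$. For $x\in X_N$, put
$$
E_x(V,g):=z^d\sum_{p,q}(-1)^{p+q}\dim\rH^{p,q}(V)_x\,u^pv^q.
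$$
Hodge symmetry, the rationality of $g^*$, and hard Lefschetz for an invariant ample class show that $E(V,g)\in\cc B[\eta]$. By Lemma~\ref{lem:RR}, we have $E(V,g)\in\cc A_d$.

\subsection{Irregular Hodge numbers}
Qin and Zhang \cite[Thm.~1.1.1]{QZ26} proved that, for $x\in[0,1)$, the number $h^{p+x,k-p-x}(U,f)$ is the dimension of $\gr_F^p$ of the generalized $\ee(-x)$-eigenspace of monodromy on $\rH^k(U,f^{-1}(t))$. Here $F$ is the limit Hodge filtration as $t\to\infty$. Since monodromy acts trivially on $\rH^*(U)$, this gives
\begin{equation}\label{eq:QZ}
h^{p+x,k-p-x}(U,f)=\dim\gr^p_F\rH^{k-1}_{\lim}(f^{-1}(t))_{\ee(-x)},\qquad 0<x<1.
\end{equation}

\begin{prop}\label{prop:LG-necessary}
The diamond $h$ of a Landau--Ginzburg model is a formal diamond, and $\sum_k(-1)^k\sigma_k(h)=0$.
\end{prop}
\begin{proof}
The filtered space $\rH^k_{\mathrm{dR}}(U,f)$ depends only on the Hodge module $M^k=\cc H^{k-n}f_*\Q_U^{\rH}$ on $\A^1$; see \cite[Appx.]{FSY22}. The relative hard Lefschetz isomorphisms $M^{n-j}\cong M^{n+j}(j)$ of \cite{Sai88} give $h^{\alpha,\beta}=h^{n-\beta,n-\alpha}$.

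By \cite[\S2]{Yu14}, the space $\gr^\alpha\rH^k_{\mathrm{dR}}(U,f)$ is dual to $\gr^{n-\alpha}\rH^{2n-k}_{\mathrm{dR},c}(U,-f)$. Compact supports may be dropped because $f$ is proper, and the formula of Qin and Zhang gives the same numbers for $f$ and $-f$. Hence $h^{\alpha,\beta}=h^{n-\alpha,n-\beta}$, and (S) follows. Their formula also shows that the entries vanish for $\alpha<0$, so by (S) the support lies in $[0,n]^2$. Condition (G) holds because monodromy is defined over $\Q$.

Choose a smooth compactification over $\PP^1$ whose fiber $\sum e_iD_i$ at infinity has simple normal crossing support. Each open stratum $D_I^\circ$ carries a cyclic \'etale cover $\widetilde D_I^\circ$ of degree $\gcd_{i\in I}e_i$. In the Grothendieck group of Hodge structures with an automorphism of finite order, the motivic nearby fiber formula (\cite{DL98}, \cite[Prop.~3.17]{GLM06}) reads
$$
\sum_i(-1)^i[\rH^i_{\lim}(f^{-1}(t))]
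=\sum_{I\neq\emptyset}(1-[\Q(-1)])^{|I|-1}\sum_i(-1)^i[\rH^i_c(\widetilde D_I^\circ)].
$$
The automorphism on the left is the semisimple part of monodromy. By Lemma~\ref{lem:RR}, the right-hand side gives an admissible family at every level. By \eqref{eq:QZ}, its derivative at $1$ is $\sum_k(-1)^{k-1}m_k$, up to the substitution $x\mapsto-x$.
\end{proof}

\subsection{Chen--Ruan Hodge numbers}
Let $\cc X$ be a projective orbifold of dimension $n$. A \textit{sector} $F$ is a component of its inertia stack. If the tautological automorphism along $F$ has eigenvalues $\ee(y_1),\dots,\ee(y_n)$ on $T\cc X$, then $\mathrm{age}(F)=\sum\fr{y_i}$. The sector contributes $h^{p,q}(F)$ to the entry of the mirror diamond at
\begin{equation}\label{eq:sector}
(\alpha,\beta)=(p+\mathrm{age}(F),\ n-q-\mathrm{age}(F)).
\end{equation}

\begin{prop}\label{prop:orb-necessary}
The mirror diamond $h$ of $\cc X$ is a formal diamond, and $\sigma_k(h)=0$ for every $k$.
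\end{prop}
\begin{proof}
The support condition and (S) follow from Hodge symmetry and orbifold Poincar\'e duality \cite{CR04}. Let $M$ be a multiple of $N$ and of the orders of all stabilizers. An element $j\in(\Z/M)^\times$ permutes the sectors by raising automorphisms to the $j$-th power. This preserves their Hodge numbers and multiplies each $y_i$ by $j$. This proves (G).

Fix $k$. For $x,y\in\frac1M\Z/\Z$, let
$$
\nu(x,y):=\sum_{\mathrm{age}(F)\equiv x}\ \sum_{p-q=k-n}h^{p,q}(F)\cdot\#\{i\mid y_i(F)=y\}.
$$
By \eqref{eq:sector} and the same invariance, there are integers $\kappa,\kappa'$ such that
$$
m_k(x)=\kappa+\kappa'x+\sum_y\nu(x,y)\fr{y}\qquad(x\in X_N).
$$
The function $\nu$ is invariant under $(\Z/M)^\times$. By M\"obius inversion, it is an integer combination of indicator functions of cyclic subgroups of $(\Q/\Z)^2$.

Consider one such subgroup, and let $r$ be the order of the kernel of its first projection. Either its fibers over $X_N$ are all empty, or they are the sets $\{y\mid ry=cx\}$ for a fixed integer $c$. Since
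$$
\sum_{ry=cx}\fr{y}=\fr{cx}+\frac{r-1}2,
$$
Lemma~\ref{lem:generators}(2) gives $m_k|_{X_N}\in S_N$.
\end{proof}

\subsection{Siegel functions}
Let $\mathsf B_1(y)=y-\frac12$ and $\mathsf B_2(y)=y^2-y+\frac16$. Take $y\in[0,1)$ and $y'\in\mathbb R/\Z$, not both zero, and $\tau$ in the upper half-plane. Using principal logarithms, define
$$
L(y,y';\tau):=\pi\mathrm{i}\tau\mathsf B_2(y)+\sum_{j\geq0}\Bigl(\log\bigl(1-\ee(y'+(j+y)\tau)\bigr)+\log\bigl(1-\ee(-y'+(j+1-y)\tau)\bigr)\Bigr).
$$
For $k\in\Z$ and $y,y'\in[0,1)$, not both zero, we have
\begin{align}
L(y,y';\tau+k)&=L(y,y'+ky;\tau)+\pi\mathrm{i}k\mathsf B_2(y),\label{eq:T}\\
L(y,y';-1/\tau)&=L(y',-y;\tau)-2\pi\mathrm{i}\mathsf B_1(y)\mathsf B_1(y').\label{eq:S}
\end{align}
The first identity follows from the definition. The second is Iseki's transformation formula \cite{Ise57}; see also \cite[Thm.~3.5]{Apo90}. Note that $\mathsf B_1(0)=-\frac12$ here.

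We need two more classical facts.
\begin{itemize}
\item[(i).] For $x\in\frac1N\Z\cap(0,1)$, the Siegel function $\exp L(x,0;\tau)$ is a modular function for $\Gamma(12N^2)$ \cite[Ch.~2]{KL81}.
\item[(ii).] Suppose that a modular function for a principal congruence subgroup is holomorphic on the upper half-plane and has rational Fourier coefficients at $\infty$. Then these coefficients have bounded denominators. This follows from \cite[Thm.~3.52]{Shi71} after multiplying by a power of the discriminant.
\end{itemize}

\section{Realization of formal diamonds}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:products}}
Fix $N\geq3$. Let $R$ be the group of functions on $X_N^+$ generated by the products $mm'$ with $m,m'\in S_N$. Since $1\in S_N$, it contains the restriction of $S_N$.

\begin{lem}\label{lem:quadratic}
Let $c_1,\dots,c_r$ be integers, and put $\Lambda:=\Z^r+\Z\cdot\frac1N(c_1,\dots,c_r)$. If a polynomial $Q$ of degree at most $2$ is integer-valued on $\Lambda$, then the function $x\mapsto Q(\fr{c_1x},\dots,\fr{c_rx})$ belongs to $R$.
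\end{lem}
\begin{proof}
Let $l_1,\dots,l_r$ be the coordinates attached to a basis of $\Lambda$. They are linear forms with integer coefficients, because $\Z^r\subset\Lambda$. As the vector $(\fr{c_ix})_i$ lies in $\Lambda$, substituting it into $l_j$ gives an element of $S_N$.

The polynomial $Q$ is an integer combination of $1$, $l_j$, $l_jl_k$ and $\binom{l_j}2$. So it remains to show that $\binom m2\in R$ for $m\in S_N$. The identity
$$
\binom{m+m'}2=\binom m2+\binom{m'}2+mm'
$$
shows that $m\mapsto\binom m2$ is additive modulo $R$. It vanishes on the generators of Lemma~\ref{lem:generators}(1), which take only the values $0$ and $1$.
\end{proof}

\begin{lem}\label{lem:periods}
Let $N\geq4$ and $\gamma\in\Gamma(12N^2)$. Then the function
$$
\rho_\gamma(x):=\frac{L(x,0;\gamma\tau)-L(x,0;\tau)}{2\pi\mathrm{i}}
$$
belongs to $R$.
\end{lem}
\begin{proof}
By (i), $\rho_\gamma(x)$ is an integer independent of $\tau$ for every $x\in\frac1N\Z\cap(0,1)$. Write
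$$
\gamma=\gamma_1\cdots\gamma_r,\qquad \gamma_i=\begin{pmatrix}k_i&-1\\1&0\end{pmatrix},\qquad r\geq3.
$$
Define $c_0=0$, $c_1=1$ and $c_{i+1}=k_ic_i-c_{i-1}$. Then $(c_{i+1},-c_i)=(1,0)\gamma_1\cdots\gamma_i$. So consecutive terms are coprime, and $(c_r,c_{r+1})\equiv(c_0,c_1)\pmod N$.

For $x\in\frac1N\Z\cap(0,1)$, put $y_i=\fr{c_ix}$. No two consecutive $y_i$ vanish. Put $\tau_{r+1}=\tau$ and $\tau_i=k_i-1/\tau_{i+1}$, so that $\tau_1=\gamma\tau$. By \eqref{eq:T} and \eqref{eq:S},
$$
L(y_i,-y_{i-1};\tau_i)-L(y_{i+1},-y_i;\tau_{i+1})
=\pi\mathrm{i}k_i\mathsf B_2(y_i)-2\pi\mathrm{i}\mathsf B_1(y_i)\mathsf B_1(y_{i+1}).
$$
Summing over $i$ gives $\rho_\gamma(x)=Q(y_1,\dots,y_r)$, where
$$
Q(Y_1,\dots,Y_r):=\sum_{i\in\Z/r}\Bigl(\frac{k_i}2\mathsf B_2(Y_i)-\mathsf B_1(Y_i)\mathsf B_1(Y_{i+1})\Bigr).
$$

We check that $Q$ is integer-valued on the lattice $\Lambda$ of Lemma~\ref{lem:quadratic}. Increasing $Y_i$ by $1$ changes $Q$ by $k_iY_i-Y_{i-1}-Y_{i+1}+1$, which is an integer on $\Lambda$. Hence $Q$ modulo $\Z$ descends to $\Lambda/\Z^r$. For $j=1,2,3$, we therefore have
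$$
Q\bigl(\tfrac jN(c_1,\dots,c_r)\bigr)\equiv\rho_\gamma(j/N)\equiv0\pmod\Z.
$$
The left-hand side is a polynomial of degree at most $2$ in $j$, so it is an integer for all $j\in\Z$. Lemma~\ref{lem:quadratic} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Let $m\in S_N$, and put $\kappa=m(x)+m(-x)$. Then $m-\kappa(1-\varepsilon)$ is an odd element of $S_N$ which agrees with $m$ on $X_N^+$. It is thus enough to show that $R=\Z^{X_N^+}$. For $N=3$ the set $X_N^+$ is a point, so we assume $N\geq4$.

Suppose that $R$ is a proper subgroup. Then there are a prime $\ell$ and integers $\varphi(x)$, for $x\in X_N^+$, not all divisible by $\ell$, such that $\sum_x\varphi(x)\rho(x)\equiv0\pmod\ell$ for every $\rho\in R$. By Lemma~\ref{lem:periods}, the holomorphic function
$$
F(\tau):=\exp\Bigl(\frac1\ell\sum_{x\in X_N^+}\varphi(x)L(x,0;\tau)\Bigr)
$$
is invariant under $\Gamma(12N^2)$. It is meromorphic at the cusps, because $F^\ell$ is.

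We finish as in \cite[Ch.~4]{KL81}. Up to a rational power of $q:=\ee(\tau/N)$, the expansion of $F$ is
$$
G(q)=\prod_{j\geq1}(1-q^j)^{\varphi_j/\ell}\in1+q\Q[[q]].
$$
Here $\varphi_j=\varphi(x)$ if $j/N\equiv\pm x$ with $x\in X_N^+$, and $\varphi_j=0$ if $j$ is not prime to $N$. By (ii), $G$ has bounded denominators. Since $G^\ell\in1+q\Z[[q]]$, Gauss's lemma gives $G\in1+q\Z[[q]]$.

Every series in $1+q\Q[[q]]$ has a unique expression $\prod_j(1-q^j)^{e_j}$ with $e_j\in\Q$, and the exponents are integers when the coefficients are. Hence $\ell$ divides every $\varphi_j$, a contradiction.
\end{proof}

We use Theorem~\ref{thm:products} through the following consequence.

\begin{cor}\label{cor:criterion}
Let $N\geq3$, and let $\cc G$ be a subgroup of $\cc B_d^S$. Suppose that, for all $0\leq j\leq d$ and all odd $\theta_1,\dots,\theta_j\in S_N$, the group $\cc G$ contains an element
$$
\theta_1\cdots\theta_j\,(a-b)^jW,\qquad W\in\cc B_{d-j},\quad W_x(1,1)=1.
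$$
Then $\cc G=\cc B_d^S$.
\end{cor}
\begin{proof}
Let $B\in\cc B_d^S$, and suppose that every $B_x$ is divisible by $(a-b)^j$. Let $\varphi(x)$ be the value of $B_x/(a-b)^j$ at $(1,1)$. Then $\varphi(-x)=(-1)^j\varphi(x)$.

We claim that $\varphi$ is an integer combination of products of $j$ odd elements of $S_N$. For $j=0$ it is constant, and for $j=1$ it equals $\partial B$. For $j\geq2$, use the odd element $s=2\varepsilon-1$, which satisfies $s^2=1$. Write $\varphi=(\varphi s^{j-2})s^{j-2}$, and apply Theorem~\ref{thm:products} to the even function $\varphi s^{j-2}$.

By the claim, we can subtract an element of $\cc G$ to make $B$ divisible by $(a-b)^{j+1}$. After doing this for $j=0,\dots,d$, we are left with zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
Fix $N\geq2$. Throughout this subsection, all automorphisms satisfy $g^N=1$.

\begin{lem}\label{lem:ring}
The ring $\cc A$ is generated by the classes $E(V,g)$ with $V$ smooth and projective of dimension at most $2$.
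\end{lem}
\begin{proof}
Let $\cc A'\subset\cc A$ be the subring they generate. If $g$ cyclically permutes $N$ copies of a variety $Z$, then $E_x$ is the signed Hodge polynomial of $Z$. Taking for $Z$ a point, an elliptic curve, $\PP^1$ and $\PP^2$ shows that $\cc A'$ contains $1$, $\eta$, $a+b$ and $ab$. These generate $\cc A$ when $N=2$. From now on let $N\geq3$.

For $c\not\equiv0,1\pmod N$, consider the smooth projective model of the curve
$$
y^N=\xi^c(1-\xi)^{1-c}.
$$
Its local exponents at $0,1,\infty$ are $c,1-c,-1$. By the Chevalley--Weil formula, which is the case $Y=\PP^1$ of the formulas in Lemma~\ref{lem:RR}, one of the automorphisms $y\mapsto\ee(\pm1/N)y$ gives the class $-(\varepsilon_ca+(1-\varepsilon_c)b)$. Lemma~\ref{lem:generators}(1) now shows that $\cc B_1^S\subset\cc A'$. In particular, $\cc A'$ contains $w$, and it contains $\theta(a-b)$ for every odd $\theta\in S_N$. By Corollary~\ref{cor:criterion}, it contains $\cc B^S$.

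Next let $m\colon X_N\to\{0,1\}$ satisfy $m(x)+m(-x)=1$. Such a function is a CM type of $\Q(\zeta_N)$. So there is an abelian variety $T$ with complex multiplication by $\Z[\zeta_N]$ for which $\dim\rH^{1,0}(T)_x=m(x)$, where $g=\zeta_N$.

Cut $T\times\PP^2$ down to a surface $\Sigma$ by pulling back general hyperplane sections of the quotient by $g$. By the theorems of Bertini and Lefschetz, $\Sigma$ is smooth and connected, and $\rH^1(\Sigma)=\rH^1(T)$. Comparing the terms of degree at most $1$ in $u,v$ gives
$$
E(\Sigma,g)=B-\bigl(ma+(1-m)b\bigr)\eta,\qquad B\in\cc B_2.
$$
Since $E(\Sigma,g)\in\cc A$, we have $B\in\cc B^S\subset\cc A'$. The CM types generate $A_N$, so $\eta\cc B_1\subset\cc A'$. Together with \eqref{eq:quotient}, this gives $\eta\,\cc B[\eta]\subset\cc A'$.
\end{proof}

\begin{prop}\label{prop:equivariant}
The group $\cc A_d$ is generated by the classes $E(V,g)$ with $V$ smooth and projective of pure dimension $d$.
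\end{prop}
\begin{proof}
We use induction on $d$. By Lemma~\ref{lem:ring}, it suffices to treat a product $\prod_{i=1}^rE(V_i,g_i)$ of degree $d$. Let $V$ be the quotient of $\prod V_i$ by the subgroup of $(\Z/N)^r$ on which the sum of the coordinates vanishes, and let $g$ be induced by $g_1$. Then
$$
\rH^*(V)_x=\bigotimes_i\rH^*(V_i)_x.
$$
If $d\leq1$, then $V$ is smooth and we are done.

Otherwise, choose an equivariant projective resolution $\widetilde V\to V$. Quotient singularities are rational, so the resolution does not change the spaces $\rH^{0,q}_x$ and $\rH^{p,0}_x$. Hence
$$
E(\widetilde V,g)-\prod_iE(V_i,g_i)=ab\,H'
$$
for some $H'\in\cc B[\eta]$ of degree $d-2$. The left-hand side lies in $\cc A$. Since $\partial(abB)-\partial B$ is constant, $H'$ also lies in $\cc A$. By induction, $H'$ is an integer combination of classes $E(V',g')$. Finally,
$$
ab\,E(V',g')=E(V'\times\PP^1\times\PP^1,g')-E(V'\times\PP^2,g').
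$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Necessity is Proposition~\ref{prop:LG-necessary}. Conversely, let $h$ satisfy the condition. We argue by induction on the largest level $N$ occurring in $h$. For $N=1$, apply Theorem~\ref{thm:KS} and take $f=0$.

Suppose that $N\geq2$, and let $(V,g)$ be smooth and projective of dimension $n-1$. Let $\Z/N$ act on $V\times\A^1_y$ through $(g^{\pm1},\ee(1/N))$. The function $y^N$ descends to the quotient, which is smooth away from its zero fiber. A projective resolution of the singular points gives a Landau--Ginzburg model of dimension $n$.

Over $\A^1\setminus\{0\}$ this model is an isotrivial family with fiber $V$, and its monodromy is $g$ or $g^{-1}$. By \eqref{eq:QZ}, all levels of its diamond divide $N$. For the appropriate sign, its level $N$ polynomial \eqref{eq:total} is $E(V,g)$.

The level $N$ polynomial of $h$ lies in $\cc A_{n-1}$. By Proposition~\ref{prop:equivariant}, we can cancel it by subtracting an integer combination of these models. The remainder has smaller levels, and it satisfies the condition by Proposition~\ref{prop:LG-necessary}.
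\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
Fix $N\geq2$. A \textit{weight vector} is a tuple $\mathbf c=(c_0,\dots,c_r)$ of non-zero classes modulo $N$ with sum $1$. Put
$$
\theta_{\mathbf c}(x):=\sum_{i=0}^r\fr{c_ix}-x,\qquad
T_{\mathbf c}:=a^{\theta_{\mathbf c}}b^{r-\theta_{\mathbf c}}\in\cc B_r^S.
$$
Let $\cc F_d\subset\cc B_d^S$ be the group generated by the products $P\,T_{\mathbf c}$, where $P\in\Z[a,b]$ is symmetric and homogeneous of degree $d-r$.

\begin{lem}\label{lem:weights}
We have $\cc F_d=\cc B_d^S$.
\end{lem}
\begin{proof}
Since $T_{(1)}=1$, this is clear for $N=2$ and for $d=0$. Let $N\geq3$ and $d\geq1$. For $\mu_1,\dots,\mu_d\in S_N$, put
$$
G_x(t):=(1-t)^{d+1}\sum_{j\geq0}t^j\prod_{i=1}^d\bigl(j\mu_i(x)+(j+1)\mu_i(-x)\bigr).
$$
We claim that $b^dG_x(a/b)$ belongs to $\cc F_d$. By multilinearity, we may assume that each $\mu_i$ is one of the generators of Lemma~\ref{lem:generators}(1). Put $(\lambda_i,c_i)=(1,c)$ if $\mu_i=\varepsilon_c$, and $(\lambda_i,c_i)=(2,1)$ if $\mu_i=1$.

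Consider the cone $\{0\leq y_i\leq\lambda_iy_0\}\subset\mathbb R^{d+1}$ and the coset $\Z^{d+1}+x\gamma$, where $\gamma=(1,c_1,\dots,c_d)$. The coset misses the boundary of the cone. The product in the definition of $G_x$ counts its points in the cone with $y_0=j+x$.

We count these points again with a triangulation, following Betke and McMullen \cite{BM85}. Choose a unimodular triangulation of the box at height $y_0=1$. Call a face $\Delta$ \textit{special} if $\gamma\equiv\sum_{v\in\Delta}\gamma_vv\pmod N$ with all $\gamma_v\not\equiv0$, where $v$ runs over its vertices. The coefficients then form a weight vector $\mathbf c(\Delta)$.

Each point of the coset in the cone is uniquely the sum of $\sum_{v\in\Delta}\fr{\gamma_vx}v$, for a special face $\Delta$, and a non-negative integer combination of the vertices of some face containing $\Delta$. Therefore
$$
G_x(t)=\sum_{\Delta\text{ special}}t^{\theta_{\mathbf c(\Delta)}(x)}h_\Delta(t),
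\qquad
h_\Delta(t):=\sum_{\Delta'\supset\Delta}t^{\dim\Delta'-\dim\Delta}(1-t)^{d-\dim\Delta'}.
$$
A special face is not contained in the boundary, so its link is a sphere. The polynomial $h_\Delta$ is the $h$-polynomial of this link. By the Dehn--Sommerville relations, it is palindromic of degree $d-\dim\Delta$. This proves the claim.

If all the $\mu_i$ are odd, then $G_x(t)=\mu_1(x)\cdots\mu_d(x)(t-1)^d$. So, for every $j\geq0$ and all odd $\theta_1,\dots,\theta_j\in S_N$, we have
\begin{equation}\label{eq:pure}
\theta_1\cdots\theta_j\,(a-b)^j\in\cc F_j.
\end{equation}

It remains to raise the degree. Write $B^*_x:=B_{-x}$. If $\mathbf c$ is a weight vector, so is $\mathbf c'=(-c_0,\dots,-c_r,2)$, and
$$
\theta_{\mathbf c'}(x)=\theta_{\mathbf c}(-x)+\varepsilon(x).
$$
Hence $T_{\mathbf c'}=wT_{\mathbf c}^*$, and $B\mapsto wB^*$ maps $\cc F_j$ to $\cc F_{j+1}$. Applying this map $d-j$ times to \eqref{eq:pure} multiplies it by a sign and by a product of copies of $w$ and $w^*$. Corollary~\ref{cor:criterion} finishes the proof.
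\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Necessity is Proposition~\ref{prop:orb-necessary}. For the converse, we again use induction on the largest level $N$. The case $N=1$ follows from Theorem~\ref{thm:KS}.

Let $N\geq2$. By assumption, each element \eqref{eq:by-degree} belongs to $\cc B^S_{k-1}$. By Lemma~\ref{lem:weights}, it suffices to realize a level $N$ part for which \eqref{eq:by-degree} equals $P\,T_{\mathbf c}$ for one $k\leq n$ and vanishes for the others, without introducing larger levels.

Represent the weights by integers $0<c_i<N$, and consider the weighted projective stack $\cc P=\PP(N,c_0,\dots,c_r)$ of dimension $r+1$. It has one point with stabilizer of order $N$, and all its other stabilizers are smaller. Thus its levels are at most $N$. Its sectors of level $N$ are points, one of age $x+\theta_{\mathbf c}(x)$ for each $x\in X_N$.

Write $P=\sum_pP_pa^pb^{k-1-r-p}$. By Theorem~\ref{thm:KS}, there is an integer combination $Z$ of smooth projective varieties of dimension $n-r-1$ such that
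$$
h^{p,p+n-k}(Z)=h^{p+n-k,p}(Z)=P_p
$$
and all other Hodge numbers vanish. By \eqref{eq:sector}, the product $\cc P\times Z$ has the required level $N$ part. After subtracting such products from $h$, we conclude by Proposition~\ref{prop:orb-necessary} and induction.
\end{proof}

\subsection{Applications}\label{sec:applications}
We first deduce the two corollaries stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:mirror}]
The inclusions follow from Theorem~\ref{thm:main}, and by \eqref{eq:sigma} they are equalities for $n\leq1$. Let $n\geq2$. By \eqref{eq:quotient} and \eqref{eq:by-degree}, the map
$$
(\sigma_2,\dots,\sigma_n)\colon\cc D_n\to C^{\oplus(n-1)}
$$
is surjective. By \eqref{eq:sigma}, its kernel is $\cc M_n$, and $\cc L_n$ is cut out by
$$
(-1)^n\sigma_n+2\sum_{k=2}^{n-1}(-1)^k\sigma_k=0.
$$
This gives both isomorphisms. The $\Q$-spans agree because $C$ is a torsion group.
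\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class-number}]
By (G) and Proposition~\ref{prop:LG-necessary}, the function
$$
x\longmapsto\sum_{\alpha\equiv x}\sum_\beta(-1)^{\alpha+\beta}\alpha\,h^{\alpha,\beta}(U,f)
$$
on $X_N$ is an integer combination of the functions $\fr{cx}$. Let $h_K$ be the class number. Since $\chi$ is primitive, Dirichlet's formula gives $\sum_{x\in X_N}\chi(Nx)\fr{cx}=-\chi(c)h_K$ for every integer $c$.
\end{proof}

For $(\A^1,y^N)$ the sum in Corollary~\ref{cor:class-number} equals $h_K$, so the modulus cannot be enlarged.

Call two Landau--Ginzburg models \textit{birational} if there is a birational map between them which identifies the functions.

\begin{cor}\label{cor:birational}
The differences of the diamonds of birational Landau--Ginzburg models generate the subgroup
$$
\{h\in\cc L_n\mid h^{\alpha,\beta}=0\text{ for }\alpha<1\}.
$$
Hence a homomorphism from $\cc L_n$ to an abelian group is a birational invariant if and only if it depends only on the entries with $\alpha<1$.
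\end{cor}
\begin{proof}
Apply weak factorization \cite{AKMW02} to smooth projective compactifications over $\PP^1$. Each intermediate variety maps to one of the two ends, and hence to $\PP^1$. So birational models are connected by blow-ups of Landau--Ginzburg models along smooth centers. By the blow-up formula for $f_*\Q^{\rH}_U$, each blow-up adds copies of the diamond of its center, shifted by $(i,i)$ with $i\geq1$. The entries with $\alpha<1$ are therefore unchanged.

Conversely, suppose that these entries vanish for some $h\in\cc L_n$. If $n\leq1$, then $h=0$ by (S). Otherwise (S) shows that $h$ is the shift by $(1,1)$ of a formal diamond $h'$ of dimension $n-2$. We have $\sigma_k(h')=\sigma_{k+2}(h)$, so $h'\in\cc L_{n-2}$ by Theorem~\ref{thm:main}. The shift of the diamond of a model $(U,f)$ is the difference of the diamonds of the birational models $(U\times\PP^1\times\PP^1,f)$ and $(U\times\PP^2,f)$.
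\end{proof}

Finally, consider the irregular Hodge polynomial $\mathrm{IrrHP}$ on the Grothendieck ring $\mathrm{KExpVar}_{\mathbb C}$ of varieties with exponentials \cite[\S3.2]{Qin26}. It is a ring homomorphism, and its value on a Landau--Ginzburg model is $\sum(-1)^{\alpha+\beta}h^{\alpha,\beta}s^{\alpha+\beta}t^\alpha$.

\begin{cor}\label{cor:measure}
The image of $\mathrm{IrrHP}$ consists of the finite sums $\sum e^{\alpha,\beta}s^{\alpha+\beta}t^\alpha$, with $\alpha,\beta\in\Q_{\geq0}$, $\alpha+\beta\in\Z$ and $e^{\alpha,\beta}\in\Z$, such that $e^{\alpha,\beta}=e^{\beta,\alpha}$, condition \textup{(G)} holds, and
$$
\sum_k\sigma_k(e)=\sum_kk\,\sigma_k(e)=0.
$$
\end{cor}
\begin{proof}
By resolution of singularities and induction on dimension, Landau--Ginzburg models generate $\mathrm{KExpVar}_{\mathbb C}$ as a group. For a model of dimension $n$, the first sum vanishes by Proposition~\ref{prop:LG-necessary}. The second is $n$ times the first, by \eqref{eq:sigma}. So the conditions are necessary.

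Conversely, we use induction on the largest level $N$. At level $1$, we must realize the symmetric polynomials in $u,v$. They are generated by the signed Hodge polynomials of $\PP^1$ and an elliptic curve.

For $N\geq2$, formula \eqref{eq:by-degree}, applied for all $k\geq1$, turns the level $N$ part of $e$ into an element $B=\sum_dB_d$ of $\cc B$. By \eqref{eq:quotient}, the map
$$
\cc B\to C_N[y],\qquad B\longmapsto\sum_d[\partial B_d]\,y^d
$$
has kernel $\cc B^S$ and image $yC_N[y]$. It turns multiplication by $1-(a+b)+ab$ into multiplication by $(1-y)^2$. The two vanishing conditions say that the image of $B$ is divisible by $(1-y)^2$. Hence
$$
B\in\cc B^S+(1-a)(1-b)\,\cc B,
$$
so $B$ is obtained from an element of $\cc A$ by setting $z=1$. As in the proof of Theorem~\ref{thm:main}(1), it is realized by an integer combination of isotrivial models whose levels divide $N$. Subtracting this combination completes the induction.
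\end{proof}

\end{document}
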